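\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,hypertexnames=false]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathrm E}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\ddiv}{\mathrm{div}}
\newcommand{\grad}{{\nabla}}
\newcommand{\lap}{{\Delta}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Optimal $p$-Hardy--Rellich--Birman weights via Jensen's inequality]{Optimal discrete $p$-Hardy--Rellich--Birman weights via Jensen's inequality}
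\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short elementary proofs of both main theorems of \v{S}tampach and Waclawek on optimal discrete $p$-Hardy--Rellich--Birman inequalities, for every order $\ell\in\N$ and every $p>1$. The abstract criterion for optimality is obtained, under weaker assumptions, by writing the inequality as a sum of Jensen inequalities. The concrete weight is treated by an induction with binomial series, which also proves the conjectured positivity of all coefficients in its expansion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From sharp constants to optimal weights}

The discrete inequality of Hardy and Landau is about a century old. For $p>1$ and finitely supported sequences $u$ with $u_0=0$, it reads
\[
 \sum_{n=1}^\infty|u_n-u_{n-1}|^p\geq\left(\frac{p-1}{p}\right)^{\!p}\sum_{n=1}^\infty\frac{|u_n|^p}{n^p}.
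\]
Its constant is sharp, and yet the weight can be enlarged at every point. An optimal enlargement was found by Keller, Pinchover, and Pogorzelski~\cite{KPP} for $p=2$. For general $p$, see \cite{FKP,F24}.

Differences of order $\ell$ obey a discrete form of the inequalities of Rellich and Birman,
\begin{equation}\label{eq:birman}
 \sum_{n=\ell}^\infty|\grad^\ell u_n|^p\geq\left(\frac{p-1}{p}\right)_{\!\ell}^{\!p}\,\sum_{n=\ell}^\infty\frac{|u_n|^p}{n^{\ell p}}.
\end{equation}
Here $\grad u_n=u_n-u_{n-1}$, $(a)_\ell=a(a+1)\cdots(a+\ell-1)$, and $u_n=0$ for $n<\ell$. This was proved in~\cite{HY} for $p=2$ and in~\cite{SW-birman} for all $p>1$. After settling the case $p=2$ in~\cite{SW-linear}, \v{S}tampach and Waclawek constructed optimal weights for all $\ell$ and $p$ in~\cite{SW}. That paper has two main results. The first, \cite[Thm.~2.8]{SW}, gives conditions on a parameter sequence $\g$ under which it generates an optimal weight. The second, \cite[Thm.~2.11]{SW}, exhibits an explicit optimal weight which exceeds the one in~\eqref{eq:birman}.

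\subsection{From differences back to means}

The proof in~\cite{SW} lowers the order one step at a time. It iterates a weighted first-order inequality with two-sided remainder bounds, whose form depends on whether $p\leq2$ or $p>2$. The resulting $\ell$ remainders are then estimated on smooth cut-offs of $\g$, using a discrete Leibniz rule and asymptotic expansions. The explicit weight requires, in addition, the theory of logarithmically completely monotone functions.

We take $\grad^\ell u$, rather than $u$, as the unknown. The quotient $u_n/\g_n$ is a weighted mean of the quotients $\grad^\ell u_k/\grad^\ell\g_k$ with $k\leq n$, and the inequality of order $\ell$ turns out to be exactly a sum of Jensen inequalities for these means. Non-attainability follows from the case of equality in Jensen's inequality. The other two optimality properties follow by testing with $\grad^\ell u_k=k^{-\varepsilon/p}\,\grad^\ell\g_k$. Since the perturbation is applied to the highest difference, it never has to be differentiated. The argument is the same for all $\ell$ and $p$.

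For the explicit weight, we observe that $-\grad$ preserves a class of series with positive coefficients. This gives at once the positivity of the weight, the improvement of~\eqref{eq:birman}, and the stronger property conjectured in \cite[Rem.~2.14]{SW}.

\subsection{Organization}

The abstract result (Theorem~\ref{thm:abstract} with Corollary~\ref{cor:SW}) and the concrete one (Theorem~\ref{thm:concrete}) are stated in Section~\ref{sec:main}. They are proved in Sections~\ref{sec:abstract} and~\ref{sec:concrete}, with no appeal to the results of~\cite{SW}. Section~\ref{sec:add} records a consequence for a second weight studied there.

\section{Main results}\label{sec:main}

\subsection{Notation}

We follow the notation of~\cite{SW}. The parameters $\ell\in\N=\{1,2,\dots\}$ and $p>1$ are arbitrary, and $q:=p/(p-1)$. Let $H^m$ be the space of complex sequences on $\Z$ which vanish at all $n<m$. Its finitely supported elements form the space $\cH_0^m$, and its $p$-summable elements form the space $\cH^{m,p}$. We write $\|u\|:=(\sum_n|u_n|^p)^{1/p}$, allowing the value $\infty$. Products and powers of sequences are taken pointwise.

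The two difference operators and the \emph{$p$-Laplacian of order $\ell$} are
\[
 \grad u_n:=u_n-u_{n-1},\qquad \ddiv\, u_n:=u_{n+1}-u_n,\qquad
 -\lap_p^{(\ell)}u:=(-\ddiv)^\ell\bigl(|\grad^\ell u|^{p-2}\grad^\ell u\bigr),
\]
where $|0|^{p-2}\,0:=0$.

\subsection{The abstract criterion}

\begin{definition}[{\cite[Defs.~2.1 and 2.2]{SW}}]
A \emph{discrete $p$-Hardy--Rellich--Birman weight}, or briefly a \emph{weight}, is a non-negative sequence $\rho=\{\rho_n\}_{n\geq\ell}$ such that
\begin{equation}\label{eq:HRB}
 \sum_{n=\ell}^\infty|\grad^\ell u_n|^p\geq\sum_{n=\ell}^\infty\rho_n|u_n|^p
\end{equation}
for every $u\in\cH_0^\ell$. A weight $\rho$ is \emph{optimal} if it is
\begin{enumerate}[(i)]
\item \emph{critical}: the only weight $\tilde\rho\geq\rho$ is $\rho$ itself;
\item \emph{non-attainable}: the only $u\in H^\ell$ for which the two sides of~\eqref{eq:HRB} are finite and equal is $u=0$;
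\item \emph{optimal near infinity}: for no $m\geq\ell$ and $\eta>0$ does \eqref{eq:HRB} hold on all of $\cH_0^m$ with $(1+\eta)\rho$ in place of $\rho$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:abstract}
Let $\g\in H^\ell$ and $0<c\leq C$ be such that, for all $n\geq\ell$,
\begin{gather}
 c\,n^{-1/p}\leq\grad^\ell\g_n\leq C\,n^{-1/p},\tag{B1}\label{B1}\\
 -\lap_p^{(\ell)}\g_n\geq0.\tag{B2}\label{B2}
\end{gather}
Then $\g_n>0$ for $n\geq\ell$, and $\rho(\g):=-\lap_p^{(\ell)}\g/\g^{p-1}$ is an optimal weight.
\end{theorem}

The first main result of \v{S}tampach and Waclawek is a special case.

\begin{corollary}[{\cite[Thm.~2.8]{SW}}]\label{cor:SW}
The sequence $\rho(\g)$ is an optimal weight whenever $\g\in H^\ell$ has the following properties:
\begin{enumerate}
\item[\textup{(A1)}] $\grad^k\g_n>0$ for $n\geq\ell$ and $0\leq k\leq\ell$;
\item[\textup{(A2)}] $-\lap_p^{(\ell-k)}\grad^k\g_n\geq0$ for $n\geq\ell$ and $1\leq k\leq\ell-1$;
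\item[\textup{(A3)}] $-\lap_p^{(\ell)}\g_n>0$ for $n\geq\ell$;
\item[\textup{(A4)}] $\g_n=\sum_{j=0}^{2\ell}\alpha_jn^{\ell-j-1/p}+\mathcal O(n^{-\ell-1-1/p})$ as $n\to\infty$, where $\alpha_j\in\R$ and $\alpha_0\neq0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{thm:abstract} shows that (A2) and the strictness in (A3) can be dropped, and that a two-sided bound can replace the expansion (A4).
\end{remark}

\subsection{The concrete weight}

The parameter sequence discovered in~\cite{SW} is
\begin{equation}\label{eq:g}
 \g_n^{(\ell,p)}:=\frac{\Gamma(n+1/q)}{\Gamma(n-\ell+1)},\qquad n\in\Z.
\end{equation}
It lies in $H^\ell$ because of the zeros of $1/\Gamma$.

\begin{theorem}\label{thm:concrete}
The sequence $\rho^{(\ell,p)}:=\rho(\g^{(\ell,p)})$ is an optimal weight. For $n\geq\ell$, it is given by
\begin{equation}\label{eq:rho}
 \rho_n^{(\ell,p)}=\left(\frac1q\right)_{\!\ell}^{\!p-1}\left[\frac{\Gamma(n-\ell+1)}{\Gamma(n+1/q)}\right]^{p-1}\sum_{j=0}^\ell(-1)^j\binom\ell j\left[\frac{\Gamma(n-\ell+j+1/q)}{\Gamma(n-\ell+j+1)}\right]^{p-1}.
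\end{equation}
Moreover, there are numbers $A_k^{(\ell,p)}>0$ such that
\begin{equation}\label{eq:series}
 \rho_n^{(\ell,p)}=\left(\frac1q\right)_{\!\ell}^{\!p}\frac1{n^{\ell p}}\left(1+\sum_{k=1}^\infty\frac{A_k^{(\ell,p)}}{n^k}\right)>\left(\frac1q\right)_{\!\ell}^{\!p}\frac1{n^{\ell p}}\quad\text{ for all }n\geq\ell.
\end{equation}
\end{theorem}

\begin{remark}
Without the middle expression in~\eqref{eq:series}, this is \cite[Thm.~2.11]{SW}. The convergent expansion with positive coefficients was conjectured in \cite[Rem.~2.14]{SW}, where it was verified for $\ell=1$ and for $p=2$.
\end{remark}

\subsection{Related literature}

The following works are the closest to ours in results or in method.

\vskip8pt
\noindent\textbf{Work of \v{S}tampach and Waclawek:}
The form of the weight $\rho(\g)$, the sequence~\eqref{eq:g}, and the formula~\eqref{eq:grad_g} for its differences all come from~\cite{SW}. The density statement in the proof of Lemma~\ref{lem:extension} is, for $m=\ell$, their Lemma~3.5, which they prove by duality. Their intermediate results \cite[Thms.~2.4, 2.6, and 2.7]{SW} require no asymptotic assumption and are of separate interest. We neither use nor reprove them.

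\vskip8pt
\noindent\textbf{The Schur test:}
Bounding a non-negative matrix by applying H\"older's or Jensen's inequality to each row, relative to a positive test sequence, is the method of Schur~\cite{Schur}. Its $L^p$ theory is developed in \cite{Gag,HS,Sin}, and vectors at which a positive operator attains its norm are studied in~\cite{Kan}. For its use in first-order discrete Hardy inequalities, see \cite[Sec.~4]{Gao}. Lemma~\ref{lem:jensen} is an instance of this method. Perturbing the critical exponent by $\varepsilon$ is the classical way to show that a constant is sharp \cite[Ch.~IX]{HLP}. The point of Lemma~\ref{lem:test} is that the relative loss is only $\mathcal O(\varepsilon^2)$, which is small enough to give criticality.

\vskip8pt
\noindent\textbf{Other relevant works:}
The remainder bounds of~\cite{SW} rest on pointwise inequalities of Fischer~\cite{F23}. Remainders in first-order inequalities are also studied in~\cite{YZ}. The later papers \cite{SW-frac}, on fractional orders for $p=2$, and \cite{Das}, on power weights, reach higher orders by iteration as well. Our proof of optimality near infinity is in the spirit of the principle that this property follows from null-criticality; see \cite{KP,F24}.

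\section{Proofs for the abstract criterion}\label{sec:abstract}

Until Section~\ref{sec:cor}, we assume \eqref{B1} and \eqref{B2}, and we write $h:=\grad^\ell\g$ and $\rho:=\rho(\g)$. By~\eqref{B1}, we have $h_n>0$ for $n\geq\ell$, $h_n\to0$, and $\|h\|=\infty$. We denote by $\chi_k$ the sequence equal to $1$ at $k$ and to $0$ elsewhere.

\subsection{A sum of Jensen inequalities}

On $H^\ell$, the inverse of $\grad$ is the summation operator $Jf_n:=\sum_{k\leq n}f_k$. Repeated summation gives
\begin{equation}\label{eq:J}
 J^\ell f_n=\sum_{k=\ell}^n\binom{n-k+\ell-1}{\ell-1}f_k,\qquad n\geq\ell.
\end{equation}
In particular, $\g_n=J^\ell h_n>0$ for $n\geq\ell$. For such $n$, put
\[
 \E_n(z):=\frac{J^\ell(hz)_n}{\g_n}=\sum_{k=\ell}^n\pi_{n,k}\,z_k,\qquad\text{where}\quad\pi_{n,k}:=\binom{n-k+\ell-1}{\ell-1}\frac{h_k}{\g_n}.
\]
The numbers $\pi_{n,\ell},\dots,\pi_{n,n}$ are positive and add up to $1$, so $\E_n(z)$ is a weighted mean of $z_\ell,\dots,z_n$. Finally, we define numbers $\mu_n\geq0$ and a linear operator $T$ on $H^\ell$ by
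\[
 \mu_n:=\rho_n\g_n^p\qquad\text{and}\qquad Tf_n:=\rho_n^{1/p}J^\ell f_n,\qquad n\geq\ell.
\]
For $u\in H^\ell$ and $f=\grad^\ell u$, the left-hand side of~\eqref{eq:HRB} is $\|f\|^p$ and the right-hand side is $\|Tf\|^p$.

\begin{lemma}\label{lem:jensen}
Let $f\in H^\ell$, and write $f=hz$ with $z\in H^\ell$. Then
\begin{equation}\label{eq:identity}
 \|f\|^p=\sum_{n=\ell}^\infty\mu_n\,\E_n(|z|^p)\qquad\text{and}\qquad\|Tf\|^p=\sum_{n=\ell}^\infty\mu_n\,|\E_n(z)|^p.
\end{equation}
Consequently, $\|Tf\|\leq\|f\|$.
\end{lemma}

\begin{proof}
The second identity holds by definition. For the first, let $w^{(j)}:=(-\ddiv)^j(h^{p-1})$. Each of these sequences tends to zero, since $h$ does. Telescoping therefore gives
\[
 w_k^{(j)}=\sum_{n=k}^\infty w_n^{(j+1)},\qquad k\geq\ell.
\]
By~\eqref{B2}, $w^{(\ell)}_n=\rho_n\g_n^{p-1}\geq0$ for $n\geq\ell$. Hence $w^{(\ell-1)},\dots,w^{(0)}$ are also non-negative at these indices. Interchanging sums of non-negative terms, we get
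\[
 \sum_{k=\ell}^\infty w_k^{(j)}y_k=\sum_{n=\ell}^\infty w_n^{(j+1)}Jy_n
\]
for $0\leq j<\ell$ and every non-negative $y\in H^\ell$. We apply this $\ell$ times, starting from $y=h|z|^p$:
\[
 \|f\|^p=\sum_{k=\ell}^\infty w_k^{(0)}h_k|z_k|^p=\sum_{n=\ell}^\infty w_n^{(\ell)}J^\ell(h|z|^p)_n=\sum_{n=\ell}^\infty\mu_n\,\E_n(|z|^p).
\]
The last claim follows from Jensen's inequality $|\E_n(z)|^p\leq\E_n(|z|^p)$.
\end{proof}

\subsection{Almost extremal sequences}

Jensen's inequality is an equality for constant $z$, and it loses little when $z$ varies slowly.

\begin{lemma}\label{lem:test}
For $\varepsilon>0$, define $f^\varepsilon\in H^\ell$ by $f_k^\varepsilon:=h_k\,k^{-\varepsilon/p}$, $k\geq\ell$. Then $f^\varepsilon\in\cH^{\ell,p}$ and, as $\varepsilon\to0$,
\[
 \|f^\varepsilon\|\to\infty\qquad\text{and}\qquad\|f^\varepsilon\|^p-\|Tf^\varepsilon\|^p\to0.
\]
\end{lemma}

\begin{proof}
By~\eqref{B1}, $\|f^\varepsilon\|^p\leq C^p\sum_{k\geq1}k^{-1-\varepsilon}\leq C^p(1+1/\varepsilon)$. By monotone convergence, $\|f^\varepsilon\|\to\|h\|=\infty$.

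Fix $n\geq\ell$. The binomial coefficients in~\eqref{eq:J} are at most $\binom{n-1}{\ell-1}$, and their sum is $\binom n\ell=\frac n\ell\binom{n-1}{\ell-1}$. Thus \eqref{B1} gives $\g_n\geq c\,n^{-1/p}\binom n\ell$ and
\[
 \pi_{n,k}\leq\frac{C\ell}{cn}\left(\frac nk\right)^{\!1/p}.
\]
Put $t_k:=\log(n/k)\geq0$ for $\ell\leq k\leq n$, and let $\delta:=1/(2q)$, so that $1/p+\delta=1-\delta$. Then
\[
 \E_n(\ee^{\delta t})\leq\frac{C\ell}{cn}\sum_{k=1}^n\left(\frac kn\right)^{\!\delta-1}\leq\frac{C\ell}c\int_0^1x^{\delta-1}\,\dd x=:M,
\]
where $M$ is finite and independent of $n$.

Now let $0<\varepsilon\leq\delta$ and $z_k:=k^{-\varepsilon/p}=n^{-\varepsilon/p}\,\ee^{\varepsilon t_k/p}$. The convexity of the exponential yields
\[
 \bigl(\E_n(z)\bigr)^p\geq n^{-\varepsilon}\,\ee^{\varepsilon\E_n(t)}\geq n^{-\varepsilon}\bigl(1+\varepsilon\E_n(t)\bigr).
\]
Comparing Taylor coefficients, we see that $\ee^{\varepsilon s}-1-\varepsilon s\leq(\varepsilon/\delta)^2\,\ee^{\delta s}$ for $s\geq0$. Since also $n^{-\varepsilon}\leq\E_n(z^p)$, we obtain
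\[
 \E_n(z^p)-\bigl(\E_n(z)\bigr)^p\leq n^{-\varepsilon}\,\E_n\bigl(\ee^{\varepsilon t}-1-\varepsilon t\bigr)\leq M(\varepsilon/\delta)^2\,\E_n(z^p).
\]
We multiply by $\mu_n$, sum over $n$, and use Lemma~\ref{lem:jensen}:
\[
 0\leq\|f^\varepsilon\|^p-\|Tf^\varepsilon\|^p\leq M(\varepsilon/\delta)^2\,\|f^\varepsilon\|^p=\mathcal O(\varepsilon).\qedhere
\]
\end{proof}

The sequences $J^\ell f^\varepsilon$ are not finitely supported. The next lemma allows us to test with them anyway.

\begin{lemma}\label{lem:extension}
Let $m\geq\ell$, and let $\sigma$ be a non-negative sequence. If $\sum_{n\geq\ell}\sigma_n|u_n|^p\leq\|\grad^\ell u\|^p$ for all $u\in\cH_0^m$, then $\sum_{n\geq\ell}\sigma_n|J^\ell f_n|^p\leq\|f\|^p$ for all $f\in\cH^{m,p}$.
\end{lemma}

\begin{proof}
For $k\geq m$, the sequence $\chi_k-(\chi_{k+1}+\dots+\chi_{k+N})/N$ has zero sum, so it lies in $\grad(\cH_0^m)$. Its distance from $\chi_k$ is $N^{-1/q}$. Hence the bounded operator $\grad$ on $\cH^{m,p}$ has dense range, and so it maps dense sets to dense sets. It follows that $\grad^\ell(\cH_0^m)$ is dense in $\cH^{m,p}$. Given $f$, choose $u^N\in\cH_0^m$ with $\|\grad^\ell u^N-f\|\to0$. Then $u^N\to J^\ell f$ pointwise by~\eqref{eq:J}, and Fatou's lemma gives the claim.
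\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

Lemma~\ref{lem:jensen} shows that $\rho$ is a weight. We check the three properties in turn.

\begin{proof}[a) Criticality]
Let $\tilde\rho\geq\rho$ be a weight, and fix $k\geq\ell$. Lemma~\ref{lem:extension} with $\sigma=\tilde\rho$ and $m=\ell$ gives
\[
 0\leq(\tilde\rho_k-\rho_k)\,|J^\ell f_k^\varepsilon|^p\leq\sum_{n=\ell}^\infty(\tilde\rho_n-\rho_n)\,|J^\ell f_n^\varepsilon|^p\leq\|f^\varepsilon\|^p-\|Tf^\varepsilon\|^p.
\]
As $\varepsilon\to0$, the right-hand side tends to zero by Lemma~\ref{lem:test}, while $J^\ell f_k^\varepsilon\to J^\ell h_k=\g_k>0$. Hence $\tilde\rho_k=\rho_k$.
\end{proof}

\begin{proof}[b) Non-attainability]
Suppose that $u\in H^\ell$ makes the two sides of~\eqref{eq:HRB} finite and equal, and write $\grad^\ell u=hz$. By~\eqref{eq:identity}, $|\E_n(z)|^p=\E_n(|z|^p)$ whenever $\mu_n>0$. The function $|\cdot|^p$ is strictly convex on $\C$ and all $\pi_{n,k}$ are positive, so $z_\ell=\dots=z_n$ for every such $n$. There are arbitrarily large $n$ with $\mu_n>0$, because the first identity in~\eqref{eq:identity}, applied to $f=h\chi_k$, gives $\sum_{n\geq k}\mu_n\pi_{n,k}=h_k^p>0$ for every $k\geq\ell$. Thus $\grad^\ell u=z_\ell h$. Since $\|\grad^\ell u\|<\infty$ and $\|h\|=\infty$, we have $z_\ell=0$, and so $u=0$.
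\end{proof}

\begin{proof}[c) Optimality near infinity]
Suppose that \eqref{eq:HRB} holds on $\cH_0^m$ with $(1+\eta)\rho$ in place of $\rho$, where $\eta>0$. By Lemma~\ref{lem:extension}, $\|Tf\|\leq(1+\eta)^{-1/p}\|f\|$ for $f\in\cH^{m,p}$. We apply this bound to the part of $f^\varepsilon$ supported in $[m,\infty)$, and Lemma~\ref{lem:jensen} to the remaining part. The triangle inequality gives
\[
 \|Tf^\varepsilon\|\leq(1+\eta)^{-1/p}\,\|f^\varepsilon\|+\biggl(\,\sum_{k=\ell}^{m-1}h_k^p\biggr)^{\!1/p}.
\]
This is impossible for small $\varepsilon$, since $\|f^\varepsilon\|\to\infty$ and $\|Tf^\varepsilon\|/\|f^\varepsilon\|\to1$ by Lemma~\ref{lem:test}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:SW}}\label{sec:cor}

Clearly (A3) implies~\eqref{B2}. We show that (A1) and (A4) imply~\eqref{B1}. For real $\lambda$, Taylor's formula gives
\[
 \grad^\ell n^\lambda=\lambda(\lambda-1)\cdots(\lambda-\ell+1)\,n^{\lambda-\ell}+\mathcal O(n^{\lambda-\ell-1}).
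\]
Being a finite combination of shifts, $\grad^\ell$ preserves the bound on the error term in (A4). Therefore $n^{1/p}\,\grad^\ell\g_n\to\alpha_0(1/q)_\ell\neq0$. For $n\geq\ell$, the terms of this sequence are positive by (A1), so they lie between two positive constants. Theorem~\ref{thm:abstract} now applies.\qed

\section{Proofs for the concrete weight}\label{sec:concrete}

For integers $n\geq0$, put
\[
 \gamma_n:=\frac{\Gamma(n+1/q)}{\Gamma(n+1)}>0\qquad\text{and}\qquad\varphi_n:=\gamma_n^{p-1}.
\]

\subsection{Series with positive coefficients}

\begin{lemma}\label{lem:series}
For every $\ell\in\N$, there are positive numbers $b_j^{(\ell)}$, $j\geq\ell$, with $b_\ell^{(\ell)}=(1/q)_\ell$, such that
\begin{equation}\label{eq:phi}
 (-\grad)^\ell\varphi_n=\varphi_n\sum_{j=\ell}^\infty\frac{b_j^{(\ell)}}{n^j}\quad\text{ for all }n\geq\ell.
\end{equation}
\end{lemma}

\begin{proof}
For integers $j\geq0$, the binomial series gives
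\[
 \left(1-\frac xp\right)^{\!1-p}(1-x)^{-j}=1+\sum_{i=1}^\infty a_{i,j}\,x^i,\qquad\text{with}\quad a_{i,j}>0\quad\text{and}\quad a_{1,j}=j+\frac1q.
\]
This holds for $0\leq x<1$. If $j=0$, the second factor is absent and $x=1$ is allowed too. The functional equation of $\Gamma$ shows that $\varphi_{n-1}/\varphi_n=(1-1/(pn))^{1-p}$ for $n\geq1$. Hence
\begin{equation}\label{eq:step}
 -\grad\Bigl(\frac{\varphi_n}{n^j}\Bigr)=\frac{\varphi_n}{n^j}\left[\left(1-\frac1{pn}\right)^{\!1-p}\left(1-\frac1n\right)^{\!-j}-1\right]=\varphi_n\sum_{i=1}^\infty\frac{a_{i,j}}{n^{i+j}}
\end{equation}
for $n\geq2$, and also for $n=1$ if $j=0$.

The case $j=0$ of~\eqref{eq:step} is the claim for $\ell=1$. Assume the claim for some $\ell$, and let $n\geq\ell+1$. Since \eqref{eq:phi} holds at both $n$ and $n-1$, we may apply $-\grad$ to it term by term. By~\eqref{eq:step}, the result is a double series of positive terms, which we may arrange by powers of $n$. This gives \eqref{eq:phi} for $\ell+1$, with
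\[
 b_r^{(\ell+1)}=\sum_{j=\ell}^{r-1}a_{r-j,j}\,b_j^{(\ell)}>0,\qquad r\geq\ell+1.
\]
In particular, $b_{\ell+1}^{(\ell+1)}=(\ell+1/q)\,b_\ell^{(\ell)}=(1/q)_{\ell+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:concrete}}

We use definition~\eqref{eq:g} also for the order $0$, so that $\g_n^{(0,p)}=\gamma_n$ for $n\geq0$. For $j\in\N$ and $n\in\Z$,
\[
 \grad\g_n^{(j,p)}=\frac{\Gamma(n-1+1/q)}{\Gamma(n-j+1)}\bigl[(n-1+1/q)-(n-j)\bigr]=(j-1+1/q)\,\g_{n-1}^{(j-1,p)}.
\]
Consequently,
\begin{equation}\label{eq:grad_g}
 \grad^\ell\g_n^{(\ell,p)}=(1/q)_\ell\,\gamma_{n-\ell},\qquad n\geq\ell.
\end{equation}
By Stirling's formula, $n^{1/p}\gamma_n\to1$, so \eqref{B1} holds. It also follows from~\eqref{eq:grad_g} that
\begin{equation}\label{eq:lap_g}
 -\lap_p^{(\ell)}\g_n^{(\ell,p)}=(1/q)_\ell^{p-1}\,(-\ddiv)^\ell\varphi_{n-\ell}=(1/q)_\ell^{p-1}\,(-\grad)^\ell\varphi_n,\qquad n\geq\ell.
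\end{equation}
This is positive by Lemma~\ref{lem:series}. Thus \eqref{B2} holds, and $\rho^{(\ell,p)}$ is an optimal weight by Theorem~\ref{thm:abstract}. Writing out $(-\grad)^\ell\varphi_n=\sum_{j=0}^\ell(-1)^j\binom\ell j\varphi_{n-\ell+j}$ gives~\eqref{eq:rho}.

Finally, $\g_n^{(\ell,p)}=n(n-1)\cdots(n-\ell+1)\,\gamma_n$. We insert \eqref{eq:phi} into~\eqref{eq:lap_g} and divide by $(\g_n^{(\ell,p)})^{p-1}$. The factor $\varphi_n$ cancels, leaving
\[
 \rho_n^{(\ell,p)}=\frac{(1/q)_\ell^{p-1}}{n^{\ell p}}\,\Biggl(\,\sum_{k=0}^\infty\frac{b_{\ell+k}^{(\ell)}}{n^k}\Biggr)\prod_{i=1}^{\ell-1}\left(1-\frac in\right)^{\!1-p},\qquad n\geq\ell.
\]
The series has positive coefficients and constant term $(1/q)_\ell$. Each factor of the product is a power series in $1/n$ which converges for $n\geq\ell$ and has positive coefficients and constant term $1$. Multiplying these series proves~\eqref{eq:series}.\qed

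\section{Addendum: the alternative parameter sequence}\label{sec:add}

The sequence $\tilde\g\in H^\ell$ with $\tilde\g_n=n^{1/q}(n-1)\cdots(n-\ell+1)$ for $n\geq\ell$ is considered in \cite[Sec.~5]{SW}. According to \cite[Prop.~5.4]{SW}, it always satisfies (A1) and (A4), and it satisfies~\eqref{B2} in each of the following cases:
\begin{enumerate}[(i)]
\item $\ell\in\N$ and $p\geq2$ is an integer;
\item $3\leq\ell\leq7$ and $p>2$;
\item $\ell\leq2$ and $p>1$.
\end{enumerate}
For $\ell\geq2$ and non-integer $p$, strict positivity in~\eqref{B2} is not established there, and non-attainability is obtained only among finitely supported sequences. Theorem~\ref{thm:abstract} does not need strict positivity. Together with Section~\ref{sec:cor}, it shows that $\rho(\tilde\g)$ is optimal in all three cases. We do not decide whether $\tilde\g$ satisfies~\eqref{B2} for the remaining values of $\ell$ and $p$.

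\end{document}
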